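# Exchange properties and linear quotients beyond componentwise polymatroidal ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ficarra proved that componentwise polymatroidal ideals have linear quotients. Qureshi and Bandari extended this to ideals with the non-pure dual exchange property. We prove a criterion that strictly contains both theorems. It shows that ideals with the non-pure exchange property of Bandari and Herzog have linear quotients when they are generated in two degrees. We also prove that all ideals with the non-pure exchange property are componentwise linear. Finally, we disprove the Jahan–Zheng conjecture and Ficarra's conjecture on powers.

## 1. Known and new results

Let $S=K[x_1,\dots,x_n]$, where $K$ is any field, and let $\mathfrak m=(x_1,\dots,x_n)$. We write $u_i$ for the exponent of $x_i$ in a monomial $u$. For a monomial ideal $I$, let $G(I)$ be its minimal monomial generating set. Let $I_{\le d}$ and $I_{\langle d\rangle}$ be the ideals generated by the monomials of $I$ of degree at most $d$ and exactly $d$, respectively.

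The ideal $I$ has *linear quotients* if $G(I)$ can be ordered so that, for each generator $v$, the colon of the ideal of earlier generators by $v$ is generated by variables. It is *componentwise linear* if every nonzero $I_{\langle d\rangle}$ has a linear resolution. The first property implies the second [JZ].

For $u,v\in G(I)$, call $(i,j)$ an *exchange from $v$ towards $u$* if
$$v_i>u_i,\qquad v_j<u_j,\qquad x_jv/x_i\in I.$$
We consider three conditions.

- $E(v,u)$: every $i$ with $v_i>u_i$ occurs in such an exchange.
- $D(v,u)$: every $j$ with $v_j<u_j$ occurs in such an exchange.
- $W(v,u)$: at least one such exchange exists.

For $u\ne v$, each of $E(v,u)$ and $D(v,u)$ implies $W(v,u)$.

The ideal $I$ has the *non-pure exchange property* [BH] if $E(v,u)$ holds whenever $\deg u\le\deg v$. It has the *non-pure dual exchange property* [BQ] if $D(v,u)$ holds whenever $\deg u\le\deg v$. An ideal generated in one degree is *polymatroidal* if $E(v,u)$ always holds. The ideal $I$ is *componentwise polymatroidal* if every $I_{\langle d\rangle}$ is polymatroidal. Such ideals have both non-pure exchange properties [BH, BQ].

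### Previous results

Ficarra [F, Theorem 3.1] proved that componentwise polymatroidal ideals have linear quotients. His proof uses a splitting $I=xI_1+I_2$ with $I_2\subseteq I_1$, and these ideals are in fact vertex splittable [CF]. Using the same splitting, Qureshi and Bandari [QB] proved that the non-pure dual exchange property implies linear quotients.

To my knowledge, the following three problems have remained open.

1. Bandari and Herzog [BH] asked whether the non-pure exchange property implies linear quotients. I know of no earlier proof even of componentwise linearity.
2. The Jahan–Zheng conjecture ([JZ]; see [F, Conjecture 1.1]) says that $I$ has linear quotients whenever all $I_{\langle d\rangle}$ do. Mittal and Saloni [MS] recently proved it for squarefree ideals whose generators have pairwise distinct degrees.
3. Ficarra [F, Conjecture 3.3] conjectured that all powers of a componentwise polymatroidal ideal have linear quotients.

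### New results

**Theorem A.** *Let $I$ be a monomial ideal generated in degrees at most $d$. Put $L=I_{\le d-1}$, and let $G$ be the set of minimal generators of $I$ of degree $d$. Suppose that:*

(a) *$L$ has the non-pure dual exchange property;*

(b) *$D(v,u)$ holds for all $u,v\in G$ with $\operatorname{lcm}(u,v)\notin L$;*

(c) *$W(v,u)$ holds for all $v\in G$ and $u\in G(L)$.*

*Then $I$ has linear quotients, and every linear quotients order of $L$ extends to one of $I$.*

The non-pure dual exchange property implies (a)–(c), so Theorem A contains the theorems of [F] and [QB]. The containment is strict: Example 2.3 satisfies (a)–(c) but admits the splitting above for no variable.

**Corollary B.** *Let $I$ have the non-pure exchange property and be generated in degrees at most $d$. If $I_{\le d-1}$ has the non-pure dual exchange property, then $I$ has linear quotients. In particular, the question of Bandari and Herzog has a positive answer for ideals generated in at most two degrees.*

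Call $I$ *one-sided* if, for all $u,v\in G(I)$, at least one of $E(u,v)$ and $E(v,u)$ holds. This condition makes no reference to degrees.

**Theorem C.** *If $I$ is one-sided, then $I:m$ is componentwise linear for every monomial $m$. In particular, every ideal with the non-pure exchange property is componentwise linear.*

**Theorem D.**

1. *There is a squarefree monomial ideal in eight variables, generated by one quartic and twelve quintics, that does not have linear quotients although all its components do.*
2. *There is a componentwise polymatroidal ideal $I\subset K[x,y,z]$ such that no power $I^s$ with $s\ge2$ is componentwise linear.*

Thus the conjectures in problems 2 and 3 are false. Problem 1 is not settled completely. For three or more generating degrees, I prove componentwise linearity in general, but linear quotients only under the hypothesis of Corollary B.

## 2. Linear quotients

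Let $I,L,G,d$ be as in Theorem A. We order $G$ by means of a binary tree. Branching on a variable of a generator of least degree is Ficarra's idea [F]. The new feature is that the tree is built from $L$ alone, and it continues to follow a generator of $L$ even after a branch has excluded that generator as a divisor.

### The order

A node of the tree is a pair $(f,Z)$, where $f$ is a monomial and $Z\subseteq[n]$. The root is $(1,\emptyset)$. A node is a leaf if $\deg f=d$ or $Z=[n]$.

Call $u\in G(L)$ *open* at $(f,Z)$ if $f\mid u$ and $u_e>f_e$ for some $e\notin Z$. At each non-leaf, choose a *pivot* $e\notin Z$ as follows. If there are open generators, take one of least degree, say $u^*$, and choose $e\notin Z$ with $u^*_e>f_e$. Otherwise choose any $e\notin Z$. The left child is $(x_ef,Z)$ and the right child is $(f,Z\cup\{e\})$. The resulting tree is finite.

A monomial $v$ of degree $d$ *passes through* $(f,Z)$ if $f\mid v$ and $v_k=f_k$ for all $k\in Z$. At a non-leaf, such a $v$ passes through exactly one child: the left if $v_e>f_e$, and the right if $v_e=f_e$. At a leaf we have $v=f$. Reading the leaves from left to right therefore gives a total order $\prec$ on the monomials of degree $d$. For $v\in G$, put
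$$J_v=L+(w\in G: w\prec v).$$

**Lemma 2.1.** *Suppose that $v\in G$ passes through $(f,Z)$. If $j\in Z$, $v_i>f_i$ and $x_jv/x_i\in I$, then $x_jv\in J_v$.*

*Proof.* Put $w=x_jv/x_i$. Let $(f',Z')$ be the ancestor of $(f,Z)$ at which the path goes right with pivot $j$. We have $f'\mid f\mid w$. Neither $i$ nor $j$ lies in $Z'$, so $w$ passes through $(f',Z')$. Since $w_j>v_j=f'_j$, it goes left there. Hence $w\prec v$.

A monomial of degree $d$ in $I$ belongs to $L$ or to $G$. So $w\in J_v$, and $w$ divides $x_jv$. ∎

**Lemma 2.2.** *Let $v\in G$, and let $m\in L$ be a monomial divisible by $v$. Then $x_jv\in J_v$ for some $j$ with $m_j>v_j$.*

*Proof.* Follow the path of $v$, and consider this property of a node $(f,Z)$:

> (P) For every monomial $w\in L$ with $f\mid w\mid m$, there is $u\in G(L)$ with $f\mid u\mid w$.

The root satisfies (P). Suppose that a node $(f,Z)$ on the path satisfies (P). Taking $w=m$ shows that
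$$U=\{u\in G(L): f\mid u\mid m\}$$
is nonempty. There are two cases.

*Case 1: some $u\in U$ is not open.* Then $u_k=f_k\le v_k$ for all $k\notin Z$. By (c), there is an exchange $(i,j)$ from $v$ towards $u$. Since $u_j>v_j$, we have $j\in Z$ and $m_j>v_j$. Also $v_i>u_i\ge f_i$. Lemma 2.1 now gives the conclusion.

*Case 2: every $u\in U$ is open.* Then $Z\ne[n]$ and $\deg f<d$, so the node is not a leaf. Its pivot $e$ comes from an open generator $u^*$ with $\deg u^*\le\deg u$ for all $u\in U$. We show that the next node on the path satisfies (P). This is clear for the right child, since $f$ does not change.

For the left child, let $w\in L$ with $x_ef\mid w\mid m$. By (P), there is $u\in U$ dividing $w$. If $u_e>f_e$, then $x_ef\mid u\mid w$, as required.

Otherwise $u_e=f_e<u^*_e$. By (a), there is $i$ with $u_i>u^*_i\ge f_i$ and
$$w'=x_eu/x_i\in L.$$
We have $f\mid w'\mid w$, so (P) gives $u'\in G(L)$ with $f\mid u'\mid w'$. Since $u$ is a minimal generator, $u'$ does not divide $u/x_i$. Hence $u'_e=f_e+1$, and $x_ef\mid u'\mid w$, as required.

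The path is finite, so Case 1 eventually occurs. ∎

### Proof of Theorem A

Fix $v\in G$, and let $u$ be a minimal generator of $J_v$. We claim that $x_jv\in J_v$ for some $j$ with $u_j>v_j$.

If $\operatorname{lcm}(u,v)\in L$, this follows from Lemma 2.2. Otherwise $u\in G$ and $u\prec v$. Let $(f,Z)$ be the node where their paths separate, and let $j$ be its pivot. Then $u_j>f_j=v_j$. By (b), there is $i$ with $v_i>u_i\ge f_i$ and $x_jv/x_i\in I$. The claim follows from Lemma 2.1, applied to the node $(f,Z\cup\{j\})$.

Thus $J_v:v$ is generated by variables. Any linear quotients order of $L$, followed by $G$ in the order $\prec$, is therefore a linear quotients order of $I$.

Finally, exchanges preserve degree, so (a) implies that $L$ satisfies all the hypotheses of the theorem with $d-1$ in place of $d$. By induction on $d$, starting from the trivial case $d=0$, the ideal $L$ has linear quotients. ∎

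### Proof of Corollary B

We use the symmetric exchange theorem [HH2, Theorem 4.1]. It says that if $u,v$ are generators of a polymatroidal ideal and $u_j>v_j$, then there is $i$ with $u_i<v_i$ such that both $x_iu/x_j$ and $x_jv/x_i$ are generators. In particular, $D(v,u)$ holds.

Condition (a) is assumed, and (c) follows from the non-pure exchange property. For (b), let $u,v\in G$ with $m=\operatorname{lcm}(u,v)\notin L$. All generators of $I$ dividing $m$ have degree $d$. An exchange between two of them produces a monomial of $I$ of degree $d$ dividing $m$, which is again such a generator. They therefore generate a polymatroidal ideal, and $D(v,u)$ follows. So Theorem A applies.

If $I$ is generated in at most two degrees, let $d$ be the largest. Then $L$ is zero or polymatroidal, so (a) is automatic. ∎

**Example 2.3.** In six variables, let
$$I=(x_1,y_1)(x_2,y_2)(x_3,y_3)+(x_1^2y_2^2,\ x_2^2y_3^2,\ x_3^2y_1^2).$$
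Call the sets $\{x_k,y_k\}$ blocks. The cubic part of $I$ is polymatroidal. Each quartic generator $v$ involves exactly two blocks, and still involves both after division by one variable. Every other generator contains a variable from the third block. Hence $I$ has the non-pure exchange property. It is generated in two degrees, so it satisfies (a)–(c) and has linear quotients.

On the other hand, for every variable $z$ there is a quartic generator $v$ that involves the block of $z$ but not $z$ itself. No generator other than $v$ divides $zv$. Write $I=zI_1+I_2$, separating the generators according to divisibility by $z$. Then $v\in I_2\setminus I_1$, so $I$ is not vertex splittable. Also $D(v,u)$ fails for every cubic generator $u$ divisible by $z$. Thus the results of [F], [CF] and [QB] do not apply to $I$.

## 3. Componentwise linearity

For a monomial ideal $I$, define
$$\partial I=I+\sum_{j=1}^n(I:x_j).$$
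If $I\ne S$ is generated in degrees at most $r$, then $\partial I$ is generated in degrees at most $r-1$. We show that $\partial$ preserves one-sidedness and then bound the regularity by induction on $r$.

For $\mu\in(\mathbb N\cup\{\infty\})^n$, write $f\le\mu$ if $f_j\le\mu_j$ for all $j$. Let $I^\mu$ be the ideal generated by the monomials $f\in I$ with $f\le\mu$.

For monomials $f,w$, write $f\rightsquigarrow w$ (with respect to $I$) if there is $j$ with $f_j<w_j$ and $x_jf\in I$.

**Lemma 3.1.** *The ideal $I$ is one-sided if and only if, for all monomials $f,g$ and indices $a,b$,*
$$f,g\notin I\ \text{ and }\ x_af,\,x_bg\in I\quad\Longrightarrow\quad f\rightsquigarrow x_bg\ \text{ or }\ g\rightsquigarrow x_af.\tag{$*$}$$

*Proof.* Suppose that $I$ is one-sided. Choose generators $u\mid x_af$ and $v\mid x_bg$. By symmetry, assume $E(u,v)$. Since $f\notin I$, we have $u_a=f_a+1$.

If $v_a\ge u_a$, the index $a$ shows that $f\rightsquigarrow x_bg$. Otherwise there is $j$ with $u_j<v_j$ and $x_ju/x_a\in I$. This monomial divides $x_jf$ but not $f$. Hence $x_jf\in I$ and $f_j=u_j<v_j$, so again $f\rightsquigarrow x_bg$.

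Conversely, assume $(*)$. Suppose that $E(u,v)$ fails at the index $a$ and $E(v,u)$ fails at the index $b$. Apply $(*)$ to $f=u/x_a$ and $g=v/x_b$. By symmetry, assume that $f\rightsquigarrow v$ through an index $j$. Since $f_a\ge v_a$, we have $j\ne a$. Thus $(a,j)$ is an exchange from $u$ towards $v$, a contradiction. ∎

**Lemma 3.2.** *If $I$ is one-sided, then so are $I_{\le d}$, $I^\mu$, $\partial I$, and $I:m$ for every monomial $m$.*

*Proof.* An exchange from $v$ towards $u$ produces a monomial of degree $\deg v$ that divides $\operatorname{lcm}(u,v)$. This proves the assertion for $I_{\le d}$ and $I^\mu$. For $I:m$, apply $(*)$ to $mf$ and $mg$.

It remains to check $(*)$ for $\partial I$. Let $f,g\notin\partial I$, with $u=x_af$ and $v=x_bg$ in $\partial I$. Suppose the conclusion of $(*)$ fails. Then, for all $j$,
$$x_jf\in\partial I\ \Rightarrow\ f_j\ge v_j,\qquad\quad x_jg\in\partial I\ \Rightarrow\ g_j\ge u_j.\tag{1}$$

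We have $u,v\notin I$, and $x_pu,\,x_qv\in I$ for some $p,q$. Apply $(*)$ for $I$ to $u$ and $v$. By symmetry, we may assume there is $j$ with $x_ju\in I$ and $u_j<(x_qv)_j$. Then $x_jf\in\partial I$, so (1) gives $u_j\ge f_j\ge v_j$. This forces $j=q$.

Consequently $x_a(x_qf)$ and $x_b(x_qg)$ both lie in $I$, whereas $x_qf$ and $x_qg$ do not. Apply $(*)$ for $I$ to $x_qf$ and $x_qg$. We obtain an index $k$ such that either
$$x_kx_qf\in I\ \text{ and }\ f_k<v_k,\qquad\text{or}\qquad x_kx_qg\in I\ \text{ and }\ g_k<u_k.$$
Both alternatives contradict (1). ∎

**Proposition 3.3.** *If $I$ is one-sided and generated in degrees at most $r$, where $r\ge0$, then $\operatorname{reg}I\le r$.*

*Proof.* We use the convention $\operatorname{reg}0=-\infty$ and argue by induction on $r$. The cases $I=0$ and $I=S$ are clear, and they cover $r=0$. So assume $0\ne I\ne S$.

By Lemma 3.2 and induction, $\operatorname{reg}\partial I\le r-1$. The exact sequence $0\to I\to\partial I\to\partial I/I\to0$ gives
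$$\operatorname{reg}I\le\max\{\operatorname{reg}\partial I,\ \operatorname{reg}(\partial I/I)+1\}.$$
It therefore suffices to prove that $\operatorname{reg}(\partial I/I)\le r-1$.

*Step 1: a filtration of $\partial I/I$.* For a monomial $f\in\partial I\setminus I$, put $V(f)=\{j:x_jf\in I\}$. This set is nonempty. Define the *type* $\mu$ of $f$ by
$$\mu_j=f_j\quad(j\in V(f)),\qquad\quad \mu_j=\infty\quad(j\notin V(f)).$$
If $j\in V(f)$, then $f_j+1$ is the exponent of $x_j$ in a minimal generator of $I$. So only finitely many types occur. Let $C_\mu$ be the set of monomials of type $\mu$.

Let $M_k\subseteq\partial I/I$ be the span of the monomials $f$ with $|V(f)|\ge k$. Multiplying $f$ by a variable either sends it into $I$ or retains all of $V(f)$. Hence
$$\partial I/I=M_1\supseteq M_2\supseteq\dots\supseteq M_{n+1}=0$$
is a filtration by submodules.

If $f$ and $x_jf$ are both nonzero in $M_k/M_{k+1}$, then $j\notin V(f)$ and $V(x_jf)=V(f)$. So they have the same type. Thus each $M_k/M_{k+1}$ is a direct sum of $S$-modules $N_\mu$, where $N_\mu$ has $K$-basis $C_\mu$. It suffices to show that $\operatorname{reg}N_\mu\le r-1$.

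*Step 2: a chain of ideals.* Fix a type $\mu$ and put $V=\{c:\mu_c<\infty\}$. With $\varepsilon_c$ the $c$th unit vector, define
$$B=\partial(I^\mu),\qquad A_c=\bigl(\partial(I^{\mu+\varepsilon_c})\bigr)^\mu\quad(c\in V).$$
These ideals are one-sided by Lemma 3.2. They are generated in degrees at most $r-1$ by monomials $\le\mu$. For a monomial $f\le\mu$, the definitions give
$$\begin{aligned}
f\in B&\iff f\in I,\ \text{ or }\ x_jf\in I\text{ for some }j\text{ with }f_j<\mu_j;\\
f\in A_c&\iff f\in B\ \text{ or }\ x_cf\in I.
\end{aligned}\tag{2}$$
In particular, $B\subseteq A_c$.

We claim that the ideals $A_c$ are totally ordered by inclusion. If not, there are $a,b\in V$ and monomials $f,g\le\mu$ with $f\in A_a\setminus A_b$ and $g\in A_b\setminus A_a$. By (2), we have $f,g\notin I$ and $x_af,\,x_bg\in I$.

By $(*)$ and symmetry, we may assume there is $j$ with $x_jf\in I$ and $f_j<(x_bg)_j$. Then $j=b$ or $f_j<\mu_j$. In either case (2) gives $f\in A_b$, a contradiction. This proves the claim.

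*Step 3: the regularity of $N_\mu$.* Let $A$ be the smallest of the ideals $A_c$. By (2), a monomial $f\le\mu$ lies in $A\setminus B$ exactly when $f\notin I$, $V(f)=V$, and $f_c=\mu_c$ for all $c\in V$. In other words, it lies in $A\setminus B$ exactly when $f\in C_\mu$.

For an arbitrary monomial $f$, membership in $A$ or $B$ is unchanged if each $f_j$ is replaced by $\min(f_j,\mu_j)$. The monomials in $A\setminus B$ are therefore exactly the products $fh$, where $f\in C_\mu$ and $h$ is a monomial in the variables $x_c$ with $c\in V$. This factorization is unique.

It follows that these variables form a regular sequence on $A/B$, with quotient $N_\mu$. Factoring out a regular sequence of linear forms preserves regularity. By induction,
$$\operatorname{reg}N_\mu=\operatorname{reg}(A/B)\le\max\{\operatorname{reg}A,\ \operatorname{reg}B-1\}\le r-1.\qquad∎$$

### Proof of Theorem C

By Lemma 3.2, it suffices to treat $m=1$. For every $d\ge0$, the ideal $I_{\le d}$ is one-sided, so $\operatorname{reg}I_{\le d}\le d$ by Proposition 3.3. If a graded module has regularity at most $d$, its truncation in degrees $\ge d$ has a $d$-linear resolution [EG]. For $I_{\le d}$, this truncation is $I_{\langle d\rangle}$. ∎

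**Corollary 3.4.** *Let $\Delta$ be a simplicial complex. Suppose that any two facets can be labelled $F,F'$ so that, for every $i\in F'\setminus F$, there is $j\in F\setminus F'$ with $(F\setminus\{j\})\cup\{i\}\in\Delta$. Then $\Delta$ is sequentially Cohen–Macaulay over every field.*

*Proof.* The hypothesis says that the ideal generated by the monomials $\prod_{i\notin F}x_i$, for $F$ a facet, is one-sided. By [HH1], this ideal is componentwise linear if and only if $\Delta$ is sequentially Cohen–Macaulay. ∎

## 4. Two counterexamples

### Proof of Theorem D(1)

For $F\subseteq[8]$, put $u_F=\prod_{i\notin F}x_i$. We use the standard correspondence between shellings and linear quotients. An order of the facets $F$ of a complex gives a linear quotients order of the monomials $u_F$ exactly when it is a shelling. This means that each facet after the first meets the earlier ones in a nonempty union of its codimension-one faces.

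We also use two results of Jahan and Zheng [JZ, Lemmas 2.1 and 2.5]. If a monomial ideal $J$ has linear quotients, then it has a linear quotients order with nondecreasing degrees, and $\mathfrak mJ$ has linear quotients.

Let $\Delta$ have as facets the tetrahedron $1348$ and the twelve triangles
$$236,\ 235,\ 356,\ 126,\ 125,\ 567,\ 167,\ 127,\ 457,\ 247,\ 234,\ 145.\tag{3}$$
The construction is based on Hachimori's shellable complex in which every shelling ends with the triangle $134$ [Ha]. We have replaced that triangle by a tetrahedron. Let $I=(u_F:F\text{ a facet of }\Delta)$.

*All components have linear quotients.* The first nonzero component, $I_{\langle4\rangle}$, is generated by $u=x_2x_5x_6x_7$.

The squarefree generators of $I_{\langle5\rangle}$ correspond to the triangles (3) followed by $134,138,148,348$. This order is a shelling. Indeed, each triangle after the first has a unique minimal new face, and these faces are, in order,
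$$5,\ 56,\ 1,\ 15,\ 7,\ 17,\ 27,\ 4,\ 24,\ 34,\ 14,\ 13,\ 8,\ 48,\ 348.$$

Append the four remaining generators $x_2u,\,x_5u,\,x_6u,\,x_7u$. For each of them, the colon ideal contains $x_1,x_3,x_4,x_8$. Every squarefree quintic involves one of these four variables, and each earlier appended generator contributes a variable. So the colon ideal is generated by variables.

Thus $I_{\langle5\rangle}$ has linear quotients. So does $I_{\langle d\rangle}=\mathfrak m^{d-5}I_{\langle5\rangle}$ for every $d\ge5$.

*The ideal $I$ does not have linear quotients.* Otherwise $\Delta$ has a shelling that starts with $1348$.

The triangles (3) have eighteen edges. The edges $12$ and $23$ lie in three of these triangles. The edges $14$ and $34$ lie in one triangle and in the tetrahedron. The other fourteen edges lie in two triangles. The tetrahedron has four further edges, so $\Delta$ has $22$ edges and $8$ vertices.

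Consider the number of edges minus the number of vertices during the shelling. It starts at $6-4=2$ and ends at $22-8=14$. A triangle attached along one or two edges raises it by $1$, and a triangle attached along three edges leaves it unchanged. Since there are twelve triangles, none is attached along three edges.

But every edge of the last triangle lies in another facet, so the last triangle is attached along three edges. This is a contradiction. ∎

In this example $I_{\le4}$ is principal, so condition (a) of Theorem A holds. Hence (b) and (c) cannot be replaced by the assumption that $I_{\langle d\rangle}$ has linear quotients.

### Proof of Theorem D(2)

In $K[x,y,z]$, put $P=(x,y)$ and $Q=(y,z)$. Let $I=J_0+J_1+J_2$, where
$$J_0=(y^8),\qquad J_1=y^4P^4\mathfrak m,\qquad J_2=P^4Q^4\mathfrak m^2.$$
These ideals are generated in degrees $8$, $9$ and $10$. They satisfy $\mathfrak mJ_0\subseteq J_1$ and $\mathfrak mJ_1\subseteq J_2$. The nonzero components of $I$ are therefore $J_0$, $J_1$ and $\mathfrak m^kJ_2$ for $k\ge0$.

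Each component is a product of ideals generated by variables. Products of polymatroidal ideals are polymatroidal [CH, Theorem 5.3], so $I$ is componentwise polymatroidal.

For $s\ge2$, we have
$$(I^s)_{\langle8s+2\rangle}=J_0^{s-2}(J_0J_2+J_1^2)=y^{8(s-1)}J,\qquad\text{where }J=P^4(P^4+Q^4)\mathfrak m^2.$$
The ideal $J$ is generated in degree $10$. Its generators not divisible by $y$ are
$$x^{10},\quad x^9z,\quad x^8z^2,\quad x^6z^4,\quad x^5z^5,\quad x^4z^6.$$
The monomials $x^8z^2$ and $x^6z^4$ are the only generators of $J$ that divide their least common multiple $x^8z^4$. Their syzygy is therefore minimal, and it has degree $12$. So $J$ does not have a linear resolution.

Hence $I^s$ is not componentwise linear, and in particular it does not have linear quotients. ∎

Three generating degrees are necessary for such an example. If a componentwise polymatroidal ideal is generated in at most two degrees, then all its powers are componentwise polymatroidal [BH].
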